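\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\one{\mathbf{1}}

\begin{document}
\title[Populations in a random environment]{Sharp asymptotics for populations in a random environment without the branching property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Z_n)$ be a population process with $d$ types in an i.i.d.\ random environment. We do not assume the branching property. We assume instead that a large population $z$ is sent to $g(z)$, where $g$ is a random increasing homogeneous map, up to a nondegenerate noise of order $|z|^{1/2}$. This covers two-sex and size-dependent processes as well as multi-type branching processes. Under moment, positivity and aperiodicity conditions we prove that
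$\p_z(Z_n=y)\sim h(z)\nu(y)\,n^{-\alpha}\rho^n$ with $\alpha\in\{0,1/2,3/2\}$,
whether the process is subcritical, critical or supercritical. We also find an equivalent of the moment of $|Z_n|$ of every real order, which gives the harmonic moments and the survival probability. As applications we obtain the exact decay of the lower large deviation probabilities on both sides of their phase transition, and a Yaglom limit that does not depend on the initial state.
\end{abstract}

\maketitle

\section{Introduction}

In a branching process in a random environment (BPRE), the offspring law is drawn afresh in each generation and is then used independently by all individuals. The model goes back to Smith and Wilkinson \cite{SW}, and the book \cite{KV} gives an account of the theory. Its best known results are sharp asymptotics of rare events. The survival probability is of order $n^{-1/2}$ in the critical case (Kozlov \cite{Ko}). It is of order $\rho^n$, $n^{-1/2}\rho^n$ or $n^{-3/2}\rho^n$ in the subcritical case (Afanasyev \cite{Af}, Guivarc'h and Liu \cite{GL}, Geiger, Kersting and Vatutin \cite{GKV}). With several types and general mean matrices, equivalents were obtained in the critical and strongly subcritical cases \cite{LPP,VW}, and two-sided bounds in the other two subcritical cases \cite{VD,PP}.

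In the supercritical case the rare event is that the population stays small. Bansaye and B\"oinghoff \cite{BB13,BB14} identified the exponential rates. B\"oinghoff \cite{Bo} found equivalents in two regimes for linear fractional laws, and Shklyaev \cite{Sh24} found precise lower deviations in the first deviation zone. When every individual has at least one child, Grama, Liu and Miqueu \cite{GLM} obtained equivalents of all the harmonic moments, showed that they undergo a phase transition, and raised the question of the exact decay of $\p(Z_n\leq e^{\theta n})$.

Most of this theory rests on the branching property, usually through the composition of generating functions. That property fails when individuals have to find a mate \cite{Da,FVZ}, or when their fertility depends on the size of the population \cite{Kl}. For such models in a random environment, the closest results known to us concern a single type. They are the large deviation estimates of Shklyaev \cite{Sh23} for two-sex processes, and the work of Gonz\'alez, Minuesa, del Puerto and Vidyashankar \cite{GMPV} on large deviations and harmonic moments of controlled processes.

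The purpose of this paper is to show that these asymptotics do not depend on the branching property, and that they are all instances of one trichotomy. We allow any number of types, a nonlinear mean dynamics, and any sign of the growth rate.

The results are easiest to describe for one type. Suppose that
\[
Z_{n+1}=m_nZ_n+\text{a nondegenerate noise of order }\sqrt{Z_n},
\]
where the $m_n$ are i.i.d., and $\log m_0$ is non-lattice and takes both signs. Apart from irreducibility and moments, nothing is required of small populations. Let $\rho$ be the exponential rate of $\p_z(Z_n=z)$. We prove that $\rho\geq\min_s\e m_0^s$ and that
\begin{equation}\label{intro1}
\p_z(Z_n=y)\sim h(z)\,\nu(y)\,n^{-\alpha}\rho^n,\qquad \alpha\in\{0,\tfrac12,\tfrac32\}.
\end{equation}
Let $s_c$ be the largest solution of $\e m_0^{s}=\rho$. For every real $s$, the moment $\e_z[Z_n^s;Z_n\neq0]$ is equivalent to a positive constant times the entry of the following table.
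\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \ s<s_c\ & \ s=s_c\ & \ s>s_c\\ \hline
\alpha=0 & \rho^n & n\rho^n & (\e m_0^s)^n\\
\alpha=1/2 & n^{-1/2}\rho^n & \rho^n & (\e m_0^s)^n\\
\alpha=3/2 & n^{-3/2}\rho^n & n^{-1/2}\rho^n & (\e m_0^s)^n
\end{array}
\end{equation}
For $s<0$, the first row is a phase transition of the kind found in \cite{GLM}. For $s=0$, the first column is the subcritical trichotomy, and the middle entry of the last row is Kozlov's law.

The proof starts from an identity that plays the role of the recursion for harmonic moments in \cite{GLM}. If $P$ is the annealed transition operator and $T$ is that of the noiseless dynamics, then
\begin{equation}\label{duhamel}
P^n=T^n+\sum_{j=0}^{n-1}P^j\,(P-T)\,T^{n-1-j}.
\end{equation}
Together with standard spectral arguments, this settles the case $\alpha=0$. In the other two cases there is no spectral gap, and we proceed in three steps. First we apply \eqref{duhamel} to antisymmetric test functions, as in the method of images. This gives a defective renewal inequality and the bound $n^{-3/2}$. Next, the same identity determines the behaviour at infinity of every limit point of the rescaled law of $Z_n$. Finally, a coupling of two populations in the same environment shows that this behaviour determines the limit point. We use neither generating functions of offspring laws nor limit theorems for conditioned walks.

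Section \ref{sec-main} contains the assumptions, the theorems and their applications. The theorems are proved in Section \ref{sec-proof} and the applications in Section \ref{sec-appl}. The letters $C,c>0$ and $\vartheta\in(0,1)$ stand for constants that may change at each occurrence.

\section{Main results}\label{sec-main}

Fix $d\geq1$. For $x\in\mathbb R^d$ let $|x|=\sum_i|x_i|$ and $\bar x=x/|x|$. Inequalities between vectors hold coordinatewise. We put $\one=(1,\dots,1)$ and $\mathcal S=\{x\in\mathbb R_+^d:|x|=1\}$.

The environment $\xi=(\xi_0,\xi_1,\dots)$ is an i.i.d.\ sequence. Let $E$ be an infinite subset of $\mathbb N^d\setminus\{0\}$, where $\mathbb N=\{0,1,\dots\}$. Given $\xi$, the process $(Z_n)$ is a Markov chain on $E\cup\{0\}$, absorbed at $0$, with transition kernel $p_{\xi_n}$ at time $n$. The state $0$ need not be accessible. We write $\p_z$ and $\e_z$ for the annealed law and expectation when $Z_0=z$, and $\e_\xi$ for the quenched expectation. Under $\p_z$ the process is a Markov chain whose kernel on $E$ is
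\[
P(z,y)=\e\, p_{\xi_0}(z,y),\qquad z,y\in E .
\]

The mean dynamics is given by maps $g_n=g_{\xi_n}:\mathbb R_+^d\to\mathbb R_+^d$ that are homogeneous, meaning that $g_n(tx)=tg_n(x)$ for $t\geq0$. They need not be linear. We make the following assumptions.

\smallskip
\noindent\textbf{H1.} There are a constant $K\geq1$ and a variable $m_0=m(\xi_0)>0$, with $\e m_0^p<\infty$ for all $p\in\mathbb R$, such that
\[
m_0|v|\one\leq g_0(x+v)-g_0(x)\leq Km_0|v|\one,\qquad x,v\in\mathbb R_+^d .
\]

\noindent\textbf{H2.} For every $p\geq1$, we have $\e_z|Z_1-g_0(z)|^p\leq C_p|z|^{p/2}$ for all $z\in E$.

\smallskip
\noindent\textbf{H3.} For every $A>0$ there is $c_A>0$ such that
\[
\e\sum_{y\in E}\min\{p_{\xi_0}(z,y),\,p_{\xi_0}(z',y)\}\geq c_A
\]
for all $z,z'\in E$ with $|z|$ large enough and $|z-z'|\leq A|z|^{1/2}$.

\smallskip
For linear maps the inequality in H1 is the Furstenberg--Kesten condition, and for $d=1$ it holds with $g_0(x)=m_0x$. Conditions H2 and H3 say that the demographic noise is of order $|z|^{1/2}$ and is not degenerate at that scale.

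Let $\mathcal G_n$ be the set of compositions of $n$ nonzero maps from the support of the law of $g_0$, for the topology of uniform convergence on $\mathcal S$. By \eqref{contr} below, each $g\in\mathcal G_n$ has a unique eigenvector $x_g\in\mathcal S$. We write $g(x_g)=\chi_gx_g$.

\smallskip
\noindent\textbf{H4.} The kernel $P$ is irreducible and aperiodic on $E$. There are no $t>0$ and $b\in\mathbb R$ such that $t\log\chi_g\in nb+2\pi\mathbb Z$ for all $n\geq1$ and $g\in\mathcal G_n$.

\smallskip
For $d=1$ the second condition says that $\log m_0$ is non-lattice. Define
\[
\kappa(s)=\lim_{n\to\infty}\big(\e|g_{n-1}\circ\dots\circ g_0(\one)|^s\big)^{1/n},\qquad
\Lambda=\log\kappa,\qquad \kappa_*=\inf_{s\in\mathbb R}\kappa(s).
\]
By Lemma \ref{lem-T}, $\Lambda$ is analytic and $\sigma_s^2:=\Lambda''(s)>0$. The process is called subcritical, critical or supercritical according as $\mu=\Lambda'(0)$ is negative, zero or positive. For $d=1$ we have $\kappa(s)=\e m_0^s$ and $\mu=\e\log m_0$.

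By the theory of nonnegative matrices \cite{VJ}, the limit $\rho=\lim_nP^n(z,z)^{1/n}\in(0,1]$ exists. Neither $\rho$ nor the convergence of $\sum_n\rho^{-n}P^n(z,z)$ depends on $z$.

\smallskip
\noindent\textbf{H5.} Either $\kappa$ attains its infimum, at a point denoted by $s_*$, or $\rho>\kappa_*$.

\smallskip
For $d=1$ this can fail only when $\log m_0$ has constant sign and an atom at $0$. We distinguish three regimes and attach two exponents to each:
\[
\begin{array}{llll}
\text{strong:}&\rho>\kappa_*,&\alpha=0,&\alpha'=1;\\[2pt]
\text{intermediate:}&\rho=\kappa_*\ \text{ and }\ \sum_n\rho^{-n}P^n(z,z)=\infty,&\alpha=1/2,&\alpha'=0;\\[2pt]
\text{weak:}&\rho=\kappa_*\ \text{ and }\ \sum_n\rho^{-n}P^n(z,z)<\infty,&\alpha=3/2,&\alpha'=-1/2.
\end{array}
\]
The critical order is
\[
s_c=\sup\{s\in\mathbb R:\kappa(s)\leq\rho\},
\]
which may be $+\infty$. It equals $s_*$ in the intermediate and weak regimes. Our main result is the following.

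\begin{theorem}\label{thm-local}
Assume H1--H5. Then $\rho\geq\kappa_*$, so that exactly one of the three regimes holds. There are positive functions $h$ and $\nu$ on $E$ such that, for all $z,y\in E$,
\[
\p_z(Z_n=y)\sim h(z)\,\nu(y)\,n^{-\alpha}\rho^n\qquad\text{as }n\to\infty .
\]
More generally, if $|F(y)|\leq C|y|^s$ for some $s<s_c$, then $\nu(F)=\sum_y\nu(y)F(y)$ converges absolutely and
\begin{equation}\label{eq-local}
\lim_{n\to\infty}n^{\alpha}\rho^{-n}\,\e_z[F(Z_n);Z_n\neq0]=h(z)\,\nu(F).
\end{equation}
\end{theorem}

\begin{remark}
The regime is not determined by the maps $g_n$. Suppose that the weak regime holds and that $\mu\neq0$, so that $\kappa_*<1$. Fix $o\in E$ and replace $p_{\xi_0}(o,\cdot)$ by $t\delta_o+(1-t)p_{\xi_0}(o,\cdot)$, where $0\leq t<1$. The generating function of the first return to $o$, evaluated at $1/\kappa_*$, changes from some $f<1$ to $t/\kappa_*+(1-t)f$. As $t$ increases, the process passes through the weak, intermediate and strong regimes. The same mechanism is familiar in pinning models \cite{Gi}.
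\end{remark}

We now turn to the moments. Put
\[
A_n(s)=\begin{cases}
n^{-\alpha}\rho^n&\text{if }s<s_c,\\
n^{\alpha'}\rho^n&\text{if }s=s_c,\\
\kappa(s)^n&\text{if }s>s_c.
\end{cases}
\]

\begin{theorem}\label{thm-mom}
Assume H1--H5. For every $z\in E$ and $s\in\mathbb R$,
\[
\lim_{n\to\infty}\frac{\e_z\big[|Z_n|^s;Z_n\neq0\big]}{A_n(s)}=C(z,s)\in(0,\infty).
\]
\end{theorem}

For $s<s_c$ the constant is $h(z)\sum_y\nu(y)|y|^s$. For $s>s_c$, and for $s=s_c$ in the strong regime, it is given by \eqref{Cabove} and \eqref{Ccrit}. These constants also govern the lower large deviations.

\begin{theorem}\label{thm-ld}
Assume H1--H5 and $\mu>0$. Then $\rho<1$ and $s_c<0$. The number $\theta_c=\Lambda'(s_c)$ belongs to $[0,\mu)$, and it is positive exactly in the strong regime. Let $z\in E$.
\begin{enumerate}
\item[a)] If $\theta_c<\theta<\mu$ and $s\in(s_c,0)$ solves $\Lambda'(s)=\theta$, then
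\[
\p_z\big(0<|Z_n|\leq e^{\theta n}\big)\sim\frac{C(z,s)}{|s|\,\sigma_s\sqrt{2\pi n}}\;e^{-n(s\theta-\Lambda(s))}.
\]
\item[b)] If $0<\theta<\theta_c$, then
\[
\p_z\big(0<|Z_n|\leq e^{\theta n}\big)\sim\frac{C(z,s_c)}{|s_c|\,\theta_c}\;\rho^ne^{|s_c|\theta n}.
\]
If $\theta=\theta_c>0$, the same holds with the right side divided by $2$.
\end{enumerate}
\end{theorem}

The rate function thus has the shape described for a BPRE in \cite{BB13,GLM}: it is affine below $\theta_c$ and is the Legendre transform of $\Lambda$ above. We have not tried to minimise the moment conditions, and the results on BPRE cited in the introduction generally need fewer moments. Note also that H4 requires that the population can decrease, so the monotone processes of \cite{GLM} are not themselves covered.

The first application concerns survival and extinction. Let $\tau_0=\inf\{n:Z_n=0\}$.

\begin{corollary}\label{cor-surv}
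Assume H1--H5, and that $\p_y(Z_1=0)>0$ for some $y\in E$. Let $z\in E$.
\begin{enumerate}
\item[a)] If $\mu<0$, then $\nu(E)<\infty$ and $\p_z(Z_n\neq0)\sim h(z)\nu(E)\,n^{-\alpha}\rho^n$. The law of $Z_n$ given $Z_n\neq0$ converges in total variation to $\nu/\nu(E)$.
\item[b)] If $\mu=0$, then the regime is weak, $\rho=1$ and $\p_z(Z_n\neq0)\sim C(z,0)\,n^{-1/2}$.
\item[c)] For every $\mu$, there is $c>0$ such that $\p_z(\tau_0=n)\sim c\,h(z)\,n^{-\alpha}\rho^n$.
\end{enumerate}
\end{corollary}

We next describe a class of models that satisfy the assumptions. Given $\xi_n$ and $Z_n=z$, each of the $z_i$ units of type $i$ independently produces a vector in $\mathbb N^q$. The law of this vector depends on $i$, on $\xi_n$, and possibly on $z$. The next generation is $Z_{n+1}=L(Y)$, where $Y$ is the sum of these vectors and $L:\mathbb N^q\to\mathbb N^d$ is a mating function. Let $M(z)$ be the $d\times q$ matrix of quenched means at time $0$.

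\begin{proposition}\label{prop-ex}
Suppose that the following conditions hold.
\begin{enumerate}
\item[(i)] $|L(y)-\bar L(y)|\leq C|y|^{1/2}$, where $\bar L:\mathbb R_+^q\to\mathbb R_+^d$ is Lipschitz, concave and homogeneous, and all coordinates of $\bar L(\one)$ are positive.
\item[(ii)] The offspring vectors have annealed moments of all orders, bounded in $z$. There is a positive matrix $M=M_{\xi_0}$ such that $\max_{i,j}M_{ij}\leq C\min_{i,j}M_{ij}$, $\e\|M\|^p<\infty$ for all real $p$, and $\e\|M(z)-M\|^p\leq C_p|z|^{-p/2}$ for all $p\geq1$.
\item[(iii)] For some $c>0$, with positive probability all the offspring laws give mass at least $c$ to $0$ and to each unit vector of $\mathbb N^q$.
\end{enumerate}
Then H1--H3 hold with $g_0(x)=\bar L(xM)$.
\end{proposition}

When $L$ is the identity we get multi-type and size-dependent BPRE. Other choices of $L$ give two-sex processes with one or several types of couples. The simplest is Daley's monogamous model \cite{Da}, in which $d=1$, $q=2$, $L(y)=\min(y_1,y_2)$, and the offspring laws do not depend on $z$. Here $g_0(x)=m_0x$, where $m_0$ is the smaller of the quenched mean numbers of daughters and sons of a couple.

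\begin{corollary}\label{cor-sex}
Consider Daley's model under \textup{(ii)}, \textup{(iii)} and H4. If $\e\log m_0<0\leq\e[m_0\log m_0]$, then for $z\in E$
\[
\p_z(Z_n\neq0)\sim C(z,0)\,n^{-3/2}\Big(\min_{0\leq s\leq1}\e m_0^s\Big)^n .
\]
\end{corollary}

When $\e[m_0\log m_0]=0$, the survival probability of an ordinary BPRE is of order $n^{-1/2}(\e m_0)^n$ \cite{GKV}. At this point, the need to find a mate therefore costs a factor of order $n$.

\section{Proof of main theorems}\label{sec-proof}

We assume H1--H5 throughout this section. Section \ref{sec-aux} collects the spectral tools. Sections \ref{sec-upper} and \ref{sec-conv} treat the case where $P/\kappa_*$ is transient, which is the main part of the work. The three theorems are deduced in Sections \ref{sec-p1}--\ref{sec-p3}.

\subsection{Auxiliary results}\label{sec-aux}

Let $g$ be a homogeneous map that satisfies the inequality in H1 with some $m>0$. Then $g$ is nondecreasing, $m|x|\one\leq g(x)\leq Km|x|\one$, and
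\begin{equation}\label{onestep}
|x'-x|\leq\varepsilon|x|\quad\Longrightarrow\quad(1-K\varepsilon)g(x)\leq g(x')\leq(1+K\varepsilon)g(x).
\end{equation}
Moreover, if $ax\leq x'\leq bx$ with $a\geq0$, and $r=|x'|/|x|$, then
\[
\Big(a+\frac{r-a}K\Big)g(x)\leq g(x')\leq\Big(b-\frac{b-r}K\Big)g(x).
\]
Each map thus preserves such a pair of inequalities and multiplies $b-a$ by $1-1/K$. Hence, for a composition $g$ of $n$ such maps and $x,x'\in\mathcal S$,
\begin{equation}\label{contr}
\big|\log|g(x)|-\log|g(x')|\big|\leq K|x-x'|,\qquad
\big|\overline{g(x)}-\overline{g(x')}\big|\leq C\vartheta^n|x-x'|.
\end{equation}

For a function $\Phi$ on $\mathbb R_+^d\setminus\{0\}$, put $T\Phi(x)=\e\,\Phi(g_0(x))$. Let $\mathcal L$ be the space of Lipschitz functions on $\mathcal S$, with norm $\|\cdot\|$. We regard $\varphi\in\mathcal L$ as the function $x\mapsto\varphi(\bar x)$. For $\zeta\in\mathbb C$ we have $T(|\cdot|^\zeta\varphi)=|\cdot|^\zeta T_\zeta\varphi$, where
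\[
T_\zeta\varphi(x)=\e\big[|g_0(x)|^\zeta\varphi(g_0(x))\big],\qquad x\in\mathcal S .
\]
By H1, $\zeta\mapsto T_\zeta$ is an entire family of bounded operators on $\mathcal L$. The next lemma is proved as for products of random matrices; see \cite{HH} for the method.

\begin{lemma}\label{lem-T}
Let $s\in\mathbb R$.
\begin{enumerate}
\item[a)] For $\zeta$ in a complex neighbourhood of $s$,
\[
T_\zeta^n\varphi=\kappa(\zeta)^n\pi_\zeta(\varphi)e_\zeta+O(\vartheta^n\kappa(s)^n\|\varphi\|)\quad\text{in }\mathcal L.
\]
The eigenvalue $\kappa(\zeta)$, the eigenfunction $e_\zeta$ and the eigenfunctional $\pi_\zeta$ are analytic in $\zeta$, and $\pi_\zeta(1)=\pi_\zeta(e_\zeta)=1$. Moreover $e_s>0$ and $\pi_s$ is a probability measure.
\item[b)] $\Lambda''(s)>0$.
\item[c)] For real $t\neq0$, the spectral radius of $T_{s+it}$ is less than $\kappa(s)$. For $t$ in a bounded set, $\|T_{s+it}^n\|\leq C\kappa(s)^ne^{-cnt^2}$.
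\end{enumerate}
\end{lemma}

We write $V_\zeta(x)=|x|^\zeta e_\zeta(\bar x)$, so that $TV_\zeta=\kappa(\zeta)V_\zeta$.

\begin{proof}
By \eqref{contr}, $\sup T_s^n1\leq C\inf T_s^n1$. The supremum is submultiplicative in $n$ and the infimum is supermultiplicative. So $\kappa(s)$ exists and $T^n_s1\asymp\kappa(s)^n$. Using \eqref{contr} again, we get
\[
\|T_{s+it}^n\varphi\|\leq C\kappa(s)^n\big(\vartheta^n\|\varphi\|+\sup|\varphi|\big).
\]
By the theorem of Ionescu-Tulcea and Marinescu \cite{HH}, $T_{s+it}/\kappa(s)$ has at most finitely many eigenvalues of modulus one. They are semisimple and of finite multiplicity, and the rest of the spectrum lies in a smaller disc. In particular, the Ces\`aro means of $\kappa(s)^{-n}T_s^n1$ converge to a positive eigenfunction $e_s$.

Suppose that $T_{s+it}(e_s\phi)=e^{ib}\kappa(s)e_s\phi$ with $\max|\phi|=1$, and let $|\phi(x)|=1$. Then $e^{inb}\phi(x)$ is an average of $|g(x)|^{it}\phi(g(x))$ over $g\in\mathcal G_n$. By continuity it equals each of these numbers. The closed set $\{|\phi|=1\}$ is therefore invariant under every $\mathcal G_n$, and by \eqref{contr} it contains every $x_g$. This gives $\chi_g^{it}=e^{inb}$. By H4 we must have $t=0$, and then $e^{ib}=1$. If $\phi$ is real, the same argument shows that both its maximum and its minimum are attained at $x_g$, so $\phi$ is constant. This proves the first claim of c), and a) follows by analytic perturbation.

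Under the Markov kernel $\Phi\mapsto T(V_s\Phi)/(\kappa(s)V_s)$, the direction $\bar x$ has the stationary law $e_s\pi_s$. Put $\ell_s=\partial_s\log V_s$. Differentiating $TV_s=\kappa(s)V_s$ twice shows that $\Lambda''(s)$ is the stationary mean of $(\ell_s(g_0(x))-\ell_s(x)-\Lambda'(s))^2$ under this kernel. The support of $\pi_s$ is closed and invariant, so it contains every $x_g$. If $\Lambda''(s)=0$, summation along the orbit of $x_g$ gives $\log\chi_g=n\Lambda'(s)$ for $g\in\mathcal G_n$, which contradicts H4. This proves b). The bound in c) follows from a) and b) near $t=0$, and from compactness elsewhere.
\end{proof}

Put $\Delta=P-T$. This operator sends functions on $\mathbb R^d_+\setminus\{0\}$ to functions on $E$.

\begin{lemma}\label{lem-rem}
Let $X_0=|Z_1-g_0(z)|/|g_0(z)|$. Under $\p_z$, the variables
\[
|z|^{1/2}X_0,\qquad |Z_1|/|z|,\qquad 1_{\{Z_1\neq0\}}|z|/|Z_1|
\]
have moments of all orders, bounded in $z$. For $\zeta$ in a compact set and $\varphi\in\mathcal L$,
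\begin{equation}\label{rem}
|\Delta(|\cdot|^\zeta\varphi)(z)|\leq C\|\varphi\|\,|z|^{\operatorname{Re}\zeta-1/2}.
\end{equation}
The derivatives in $\zeta$ obey the same bound with $1/2$ replaced by any smaller number.
\end{lemma}

\begin{proof}
The first two variables are controlled by H1, H2 and the Cauchy--Schwarz inequality. In particular, $\p_z(X_0>1/2)=O(|z|^{-p})$ for every $p$. The third variable is at most $2/m_0$ when $X_0\leq1/2$, and it is always at most $|z|$.

Let $\Phi=|\cdot|^\zeta\varphi$. On $\{X_0\leq1/2\}$ we have
\[
|\Phi(Z_1)-\Phi(g_0(z))|\leq C\|\varphi\|\,|g_0(z)|^{\operatorname{Re}\zeta}X_0.
\]
The complementary event is negligible by the Cauchy--Schwarz inequality, and \eqref{rem} follows. The last claim follows from Cauchy's formula.
\end{proof}

Let $\mathcal B_s$ be the space of functions on $E$ with $\|F\|_s=\sup_z|F(z)|\,|z|^{-s}<\infty$. By Lemma \ref{lem-rem}, $P$ is bounded on each $\mathcal B_s$. In particular, all the terms of \eqref{duhamel} are finite for the functions used below, and the identity follows by telescoping.

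\begin{lemma}\label{lem-gap}
The spectral radius of $P$ on $\mathcal B_s$ is at most $\max\{\rho,\kappa(s)\}$. If $\kappa(s)<\rho$, there are a positive function $h\in\mathcal B_s$ with $Ph=\rho h$, and a positive function $\nu$ with $\nu(|\cdot|^s)<\infty$, such that
\begin{equation}\label{gap}
\|\rho^{-n}P^nF-\nu(F)h\|_s\leq C\vartheta^n\|F\|_s .
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the spectral radius. Clearly $r\geq\rho$. It suffices to show that $r>\kappa(s)$ implies $r=\rho$ and \eqref{gap}. Choose $\kappa'\in(\kappa(s),r)$. By \eqref{rem}, $PV_s\leq\kappa'V_s$ outside a finite set $O$. Since $1_OP$ has finite rank, the essential spectral radius of $P$ is at most $\kappa'$. By the Krein--Rutman theorem, $Ph=rh$ for some nonzero $h\geq0$ in $\mathcal B_s$. By irreducibility, $h>0$.

The Markov kernel $\hat P(z,y)=P(z,y)h(y)/(rh(z))$ is irreducible and aperiodic. The function $U=V_s/h$ is bounded away from $0$ and satisfies $\hat PU\leq(\kappa'/r)U+C1_O$. Under this drift condition, $\hat P^n$ converges geometrically to its stationary law, in operator norm on the functions bounded by a multiple of $U$ \cite[Theorems 15.0.1 and 16.0.1]{MT}. This is \eqref{gap} with $r$ in place of $\rho$. It shows that $r^{-n}P^n(z,z)$ has a positive limit, so $r=\rho$.
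\end{proof}

Let $\mathcal T$ be the class of real Schwartz functions $\psi$ for which $\hat\psi(t)=\int e^{-itu}\psi(u)\,du$ has compact support.

\begin{lemma}\label{lem-test}
The class $\mathcal T$ contains a positive even function $\psi_0$ that is strictly decreasing on $[0,\infty)$. Further, let $\mathfrak m_i$ and $\mathfrak m$ be measures on $\mathbb R\times\mathcal S$ that give mass at most $C(1+|k|)$ to each set $[k,k+1]\times\mathcal S$. If $\mathfrak m_i(\psi\otimes\varphi)\to\mathfrak m(\psi\otimes\varphi)$ for all $\psi\in\mathcal T$ and $\varphi\in\mathcal L$, then $\mathfrak m_i\to\mathfrak m$ vaguely.
\end{lemma}

\begin{proof}
Take $\psi_0(u)=\int_u^\infty vf(v)^2\,dv$, where $f\in\mathcal T$ is even and nonzero. The second claim holds because $\mathcal T$ is dense in the real Schwartz space and $\mathcal L$ is dense in $C(\mathcal S)$.
\end{proof}

\subsection{Upper bounds in the transient case}\label{sec-upper}

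In Sections \ref{sec-upper} and \ref{sec-conv} we assume that $s_*$ exists and that
\begin{equation}\label{transient}
\sum_n\kappa_*^{-n}P^n(z,z)<\infty .
\end{equation}
Put $V=V_{s_*}$ and $\sigma=\sigma_{s_*}$, and define
\[
QF=\frac{P(VF)}{\kappa_*V},\qquad Q_0F=\frac{T(VF)}{\kappa_*V},\qquad R=Q-Q_0,\qquad G=\sum_{n\geq0}Q^n .
\]
The kernel $Q_0$ is Markov, and under it the direction has the stationary law $\pi=e_{s_*}\pi_{s_*}$. All entries of $G$ are finite. Identity \eqref{duhamel} becomes
\begin{equation}\label{duhQ}
Q^n=Q_0^n+\sum_{j<n}Q^jRQ_0^{n-1-j}.
\end{equation}

We write $u=\log|x|$ and identify $x$ with $(u,\bar x)$. Put $W_\zeta=V_{s_*+\zeta}/V$ and $\lambda(\zeta)=\kappa(s_*+\zeta)/\kappa_*$. Then
\[
Q_0W_\zeta=\lambda(\zeta)W_\zeta,\qquad \log\lambda(\zeta)=\sigma^2\zeta^2/2+O(\zeta^3).
\]
The function $\ell=\partial_\zeta W_\zeta|_{\zeta=0}$ satisfies $\ell-u\in\mathcal L$ and $Q_0\ell=\ell$. Finally, let
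\[
w(x)=|x|^{-1/4},\qquad E_k=\{x\in E:k\leq u<k+1\},\qquad
\|F\|_*=\sum_{k\geq0}(1+k)\max_{E_k}|F|,
\]
where a maximum over the empty set is $0$. By Lemma \ref{lem-rem}, the functions $R1$, $R\ell$ and $R(\ell^2)$ are $O(w)$.

\begin{lemma}\label{lem-green}
We have $Gw\leq C$ on $E$ and, for all $N\geq64$,
\begin{equation}\label{GN}
G_N:=\sum_{n<N}Q^nw\leq Ce^{-u/\sqrt N}.
\end{equation}
Moreover $1+GR1=0$, and $H:=\ell+GR\ell=\lim_nQ^n\ell$ satisfies $H\asymp1+u$ on $E$.
\end{lemma}

\begin{proof}
For $\eta\in[0,1/8]$ let $U_\eta=W_{-\eta}-cW_{-1/4}$, where $c$ is so small that $U_\eta\asymp|x|^{-\eta}$ on $E$, uniformly in $\eta$. We have $\lambda(-1/4)>\lambda(-1/8)\geq\lambda(-\eta)\geq1$. By \eqref{rem}, there is therefore a finite set $O$, independent of $\eta$, outside which $QU_\eta\leq\lambda(-\eta)U_\eta-c'w$. After decreasing $c'$, the kernel $Q_O=1_{E\setminus O}Q$ satisfies this inequality on all of $E$. Iteration gives
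\begin{equation}\label{killed}
\sum_{n\geq0}\lambda(-\eta)^{-n}Q_O^nw\leq Ce^{-\eta u}.
\end{equation}
Decomposing at the last visit to $O$, and using \eqref{killed} with $\eta=0$ together with \eqref{transient}, we see that $Gw$ is finite. Hence $1_OGw\leq Cw$. Decomposing at the first visit to $O$ then gives $G_N\leq C\sum_{n<N}Q_O^nw$. Now $\eta=0$ yields $Gw\leq C$. The choice $\eta=N^{-1/2}$ yields \eqref{GN}, because $\lambda(-\eta)^N\leq C$.

By \eqref{duhQ}, $Q^n1\to1+GR1$ and $Q^n\ell\to H=u+O(1)$. For each $a\geq0$ we have $\ell\geq a-C_aw$ on $E$, and $Q^nw\to0$. Thus $H\geq a(1+GR1)\geq0$ for every $a$, which forces $1+GR1=0$. Since $QH=H$ and $H$ is positive at large states, irreducibility gives $H>0$.
\end{proof}

For $\psi\in\mathcal T$ and real $\varphi\in\mathcal L$, put
\[
\Psi_a(x)=\psi(u-a)\varphi(\bar x),\qquad D_a=\Psi_a-\Psi_{-a},\qquad
\langle\Psi\rangle=\pi(\varphi)\int\psi .
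\]
For $a\geq1$ and $n\geq1$, let $\omega_n(a)=\min\{n^{-1},an^{-3/2}\}$. Note that
\begin{equation}\label{omega}
\sum_{n\geq1}\omega_n(a)\leq C\log(1+a).
\end{equation}

\begin{lemma}\label{lem-free}
For $a\geq1$ and $n\geq0$ we have on $E$, with $C$ depending on $\psi$ and $\varphi$,
\begin{equation}\label{free1}
|RQ_0^nD_a|\leq C\omega_{n+1}(a)\,w,\qquad |Q_0^nD_a|\leq C\omega_{n+1}(a)(1+u),\qquad \|Q_0^nD_a\|_*\leq Ca^3 .
\end{equation}
There are constants $c_1>0$, depending only on $\sigma$, and $c_\Psi$ such that, pointwise,
\begin{equation}\label{free2}
n^{3/2}Q_0^nD_a\to a\big(c_1\langle\Psi\rangle\ell+c_\Psi\big),\qquad
n^{3/2}RQ_0^nD_a\to a\big(c_1\langle\Psi\rangle R\ell+c_\Psi R1\big).
\end{equation}
\end{lemma}

\begin{proof}
We take $n\geq1$; for $n=0$ the same estimates hold with $n$ replaced by $1$. By Fourier inversion,
\begin{equation}\label{fourier}
Q_0^nD_a=\frac1{\pi i}\int\sin(ta)\,\hat\psi(t)\,Q_0^n(|\cdot|^{it}\varphi)\,dt .
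\end{equation}
Fix a small $t_0>0$ and put $\Gamma(t)=\hat\psi(t)\,\pi_{s_*+it}(e_{s_*}\varphi)\,W_{it}$. By Lemma \ref{lem-T},
\begin{equation}\label{fourier2}
Q_0^nD_a=\frac1{\pi i}\int_{-t_0}^{t_0}\sin(ta)\Big[\Gamma(t)\lambda(it)^n-\Gamma(0)e^{-n\sigma^2t^2/2}\Big]dt+O(\vartheta^n).
\end{equation}
The subtracted term contributes nothing, because the sine is odd. By Lemma \ref{lem-rem}, the same formula holds for $RQ_0^nD_a$, with $R\Gamma$ in place of $\Gamma$ and with error $O(\vartheta^nw)$.

We have $|\Gamma|+|\Gamma'|\leq C(1+u)$ and $|R\Gamma|+|R\Gamma'|\leq Cw$. Also $|\lambda(it)^n-e^{-n\sigma^2t^2/2}|\leq Cn|t|^3e^{-cnt^2}$. The first two bounds in \eqref{free1} therefore follow from
\[
\int\min\{1,a|t|\}\,(|t|+n|t|^3)\,e^{-cnt^2}dt\leq C\omega_n(a).
\]
Substitute $t=v/\sqrt n$ in \eqref{fourier2}. By dominated convergence, for a constant $c'\in\mathbb C$,
\[
n^{3/2}Q_0^nD_a\to\frac a{\pi i}\int v\,\big(\Gamma'(0)v+c'\,\Gamma(0)v^3\big)e^{-\sigma^2v^2/2}dv,
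\]
and the same holds with $R$ applied to both sides. The functions $\Gamma(0)$ and $\Gamma'(0)-i\langle\Psi\rangle\ell$ are constant. This gives \eqref{free2} with $c_1=\sqrt{2/\pi}\,\sigma^{-3}$.

It remains to bound $\|Q_0^nD_a\|_*$. Write $Q_0^n(|\cdot|^{it}\varphi)=e^{itu}\varphi_n(t,\bar x)$. Since $\lambda'(0)=0$, the bound $|\varphi_n|\leq Ce^{-cnt^2}$ remains valid on the complex disc of radius $c/\sqrt n$ around each $t$ in the support of $\hat\psi$. By Cauchy's formula, $|\partial_t^j\varphi_n|\leq Cn^{j/2}e^{-cnt^2}$ for $j\leq3$. We estimate \eqref{fourier} once directly and once after three integrations by parts, and obtain
\[
|Q_0^nD_a|\leq Ca^3\min\{n^{-1},\,n^{1/2}u^{-3}\}.
\]
Summation over the sets $E_k$ gives the last bound in \eqref{free1}.
\end{proof}

\begin{lemma}\label{lem-upper}
For all $n,k\geq0$ and $x\in E$,
\[
Q^n(x,E_k)\leq C\,\frac{(1+u)(1+k)}{(n+1)^{3/2}},\qquad \|Q^n(\cdot,E_k)\|_*\leq C(1+k)^3 .
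\]
\end{lemma}

\begin{proof}
Take $\varphi=1$ and $\psi=\psi_0(\cdot+1)$. Then $D_{k+1}\geq0$ on $E$, and $D_{k+1}\geq\psi_0(1)-\psi_0(2)>0$ on $E_k$. Put $b_n=Q^nw$, and $b_n=0$ for $n<0$. By \eqref{duhQ} and \eqref{free1},
\begin{equation}\label{cell}
Q^n(\cdot,E_k)\leq C|Q_0^nD_{k+1}|+C\sum_{i\geq1}\omega_i(k+1)\,b_{n-i}.
\end{equation}

We turn this into a closed inequality for the block sums $\bar b_n=\sum_{0\leq r<N}b_{n-r}$. For $n\geq2N$ and every $0\leq r<N$ we have $\bar b_n\leq Q^{n-N-r}G_{2N}$. We bound the right side by \eqref{GN} and \eqref{cell}, and then average over $r$. This gives
\begin{equation}\label{renewal}
\bar b_n\leq f_n+\sum_{i\geq1}q_i\,\bar b_{n-N-i},
\end{equation}
where, with $C$ independent of $N$,
\[
q_i=\frac CN\sum_{k\geq0}e^{-k/\sqrt{2N}}\omega_i(k+1),\qquad
f_n=\frac CN\sum_{0\leq r<N}\sum_{k\geq0}e^{-k/\sqrt{2N}}|Q_0^{n-N-r}D_{k+1}|.
\]
By \eqref{omega}, $\sum_iq_i\leq CN^{-1/2}\log N$. Fix $N$ so that this sum is at most $1/8$. From now on the constants may depend on $N$.

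We have $q_i\leq Ci^{-3/2}$. By \eqref{free1}, $\|f_n\|_*\leq C$ and $f_n\leq C(1+u)n^{-3/2}$. For $n<4N$ we have $\bar b_n\leq Cw$, since $Qw\leq Cw$. Induction in \eqref{renewal} now gives $\|\bar b_n\|_*\leq C$.

For $n\geq4N$, split the sum in \eqref{renewal} according to whether $n-N-i\geq n/2$. If this fails then $i>n/4$, and such terms contribute at most $Cn^{-3/2}$, because $\sum_j\bar b_j\leq NGw\leq C$. Therefore
\[
(n+1)^{3/2}\,\bar b_n\leq C(1+u)+\tfrac12\max_{0\leq j<n}(j+1)^{3/2}\,\bar b_j .
\]
It follows that $b_n\leq\bar b_n\leq C(1+u)(n+1)^{-3/2}$. Inserting the two bounds on $b_n$ into \eqref{cell} and using \eqref{free1} proves the lemma.
\end{proof}

\subsection{Convergence in the transient case}\label{sec-conv}

The next lemma shows that $Q^n(x,y)$ hardly depends on the fine position of a large state $x$. It is the only place where H3 is used.

\begin{lemma}\label{lem-couple}
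Fix $y\in E$. There is $\beta>0$ with the following property. For all small $\varepsilon>0$ and all $n\geq1$, there is a function $\Theta_n^\varepsilon\geq0$ with $\|\Theta^\varepsilon_n\|_*\leq C\varepsilon^{\beta/8}$ such that
\[
Q^n(x,y)\leq\frac{V(x')}{V(x)}\,Q^n(x',y)+\Theta_n^\varepsilon(x)
\]
whenever $x,x'\in E$, $|x|\geq\varepsilon^{-2}$ and $|x-x'|\leq\varepsilon|x|$.
\end{lemma}

\begin{proof}
Run two copies $Z$ and $Z'$ from $x$ and $x'$ in the same environment, using at each step the maximal coupling of the quenched transition laws. Once the copies meet, they stay together. Put $V(0)=0$ and
\[
J_j=\kappa_*^{-j}\,\frac{V(Z_j)}{V(x)},\qquad \Theta_n(x,x')=\e\big[J_n;\,Z_n=y,\ Z_n'\neq y\big].
\]
The inequality of the lemma holds with $\Theta_n(x,x')$ in place of $\Theta_n^\varepsilon(x)$, so we have to bound this quantity. By Lemmas \ref{lem-green} and \ref{lem-upper},
\begin{equation}\label{theta0}
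\Theta_n(x,x')\leq Q^n(x,y)\leq C\min\{1,\,(1+u)(n+1)^{-3/2}\}.
\end{equation}

\emph{Step 1: the distance between the copies.}
Let $X_j=|Z_{j+1}-g_j(Z_j)|/|g_j(Z_j)|$, and define $X_j'$ in the same way. Choose $\delta_0\geq\max\{|x-x'|/|x|,\,|x|^{-1/2}\}$ and put
\[
\delta_{j+1}=\delta_j+X_j+X_j'+|Z_{j+1}|^{-1/2}.
\]
We stop this recursion at $\tau=\inf\{j:\delta_j>c_0\}$, where $c_0<|y|^{-1/2}$ is a small constant to be chosen. Note that $Z_n=y$ implies $\tau\leq n$.

The maps $g_j$ are nondecreasing and homogeneous. By \eqref{onestep} and induction, we have for $j<\tau$
\[
e^{-2K\delta_j}g_j(Z_j)\leq g_j(Z_j')\leq e^{2K\delta_j}g_j(Z_j).
\]
Using this at time $j-1$ and adding the errors $X_{j-1}$ and $X'_{j-1}$, we get
\begin{equation}\label{close}
|Z_j-Z_j'|\leq C\delta_j|Z_j|\leq|Z_j|/2,\qquad j<\tau.
\end{equation}
Write $\delta_{j+1}-\delta_j=\eta_j|Z_j|^{-1/2}$. By \eqref{close} and Lemma \ref{lem-rem}, on $\{j<\tau\}$ the variables $\eta_j$ and $(J_{j+1}/J_j)^{\pm1}$, restricted to $\{Z_{j+1}\neq0\}$, have bounded conditional moments of all orders.

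\emph{Step 2: a bound that is uniform in time.}
Let $W=W_{-1/4}$ and $Y_j=\delta_j|Z_j|^{1/2}\geq1$. For small constants $\beta$ and $c_2$, put
\[
U_j=\delta_j^\beta\big(1-c_2\,\delta_j^{-1/2}W(Z_j)\big)\quad\text{on }\{Z_j\neq0\},
\]
and $U_j=0$ otherwise. Since $\delta_j^{-1/2}W(Z_j)\asymp Y_j^{-1/2}$, we have $\delta_j^\beta/2\leq U_j\leq\delta_j^\beta$ when $Z_j\neq0$. We claim that $J_jU_j1_{\{Z_j\neq Z_j'\}}$, stopped at $\tau$, is a supermartingale.

Suppose that $j<\tau$. Write $\e'$ for the conditional expectation at time $j$ with the weight $J_{j+1}/J_j$. We have $\delta_{j+1}=\delta_j(1+\eta_j/Y_j)$ and $|Z_j|^{-1/2}\leq c_0/Y_j$. Hence \eqref{rem} gives
\begin{align}
\e'\big[\delta_{j+1}^\beta\big]&\leq\delta_j^\beta\big(1+C(\beta+c_0)/Y_j\big),\label{drift1}\\
\e'\big[\delta_{j+1}^{\beta-1/2}W(Z_{j+1})\big]&\geq\delta_j^{\beta-1/2}W(Z_j)\big(\lambda(-1/4)-C/Y_j\big),\notag
\end{align}
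with $C$ independent of the small constants $\beta$, $c_0$ and $c_2$. Fix $A$ such that $\lambda(-1/4)-C/A>1$. If $Y_j\geq A$, then
\[
\e'[U_{j+1}]-U_j\leq\delta_j^\beta\big(C(\beta+c_0)Y_j^{-1}-c\,c_2Y_j^{-1/2}\big).
\]
If $Y_j<A$, then $|Z_j-Z_j'|\leq CA|Z_j|^{1/2}$ by \eqref{close}, and $|Z_j|\geq c_0^{-2}$. By H3, the copies meet in $E$ at the next step with probability bounded below. By the Cauchy--Schwarz inequality, the $\e'$-weight of this event is at least some $c_3>0$ that depends only on $A$. With \eqref{drift1}, this gives
\[
\e'\big[U_{j+1};\,Z_{j+1}\neq Z_{j+1}'\big]-U_j\leq\delta_j^\beta\big(C(\beta+c_0)+Cc_2-c_3\big).
\]
Both right sides are negative if we choose first $c_2$, and then $\beta$ and $c_0$, small enough. This proves the claim.

On $\{Z_n=y,\,Z_n'\neq y\}$ we have $\tau\leq n$, $Z_\tau\neq Z'_\tau$ and $U_\tau\geq c_0^\beta/2$. The Markov property at $\tau$, \eqref{theta0} and optional stopping yield
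\begin{equation}\label{theta1}
\Theta_n(x,x')\leq C\,\e\big[J_\tau;\,\tau\leq n,\ Z_\tau\neq Z_\tau'\big]\leq C\delta_0^\beta .
\end{equation}

\emph{Step 3: a bound that is local in time.}
Take $\delta_0=\varepsilon\leq c_0/2$. On $\{Z_n=y\}$, the sequence $(\delta_j)$ exceeds $2\varepsilon$ by time $n$. Since $t\mapsto t^{\beta/8}$ is subadditive, on this event
\begin{equation}\label{insert}
1\leq\sum_{j<n}1_{\{\delta_j\leq2\varepsilon\}}\big(\eta_j|Z_j|^{-1/2}/\varepsilon\big)^{\beta/8}.
\end{equation}
We insert \eqref{insert} into the definition of $\Theta_n(x,x')$ and apply the Markov property at time $j+1$ to the $j$-th term. This produces the factor $\Theta_{n-j-1}(Z_{j+1},Z'_{j+1})$.

That factor is at most $C\delta_{j+1}^\beta$. Indeed, if $\delta_{j+1}\leq c_0$ we use \eqref{close} and \eqref{theta1}, and otherwise we use \eqref{theta0}. A weighted geometric mean with \eqref{theta0} gives
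\[
\Theta_{n-j-1}(Z_{j+1},Z'_{j+1})\leq C\delta_{j+1}^{\beta/4}\,(1+\log|Z_{j+1}|)\,(n-j)^{-9/8}.
\]
Moreover $\delta_{j+1}\leq2\varepsilon(1+\eta_j)$ when $\delta_j\leq2\varepsilon$. Integrating out the step from $j$ to $j+1$, we obtain
\[
\Theta_n(x,x')\leq C\varepsilon^{\beta/8}\sum_{j<n}(n-j)^{-9/8}\,Q^j\big[(1+u)e^{-\beta u/16}\big](x)=:\Theta_n^\varepsilon(x).
\]
The second bound of Lemma \ref{lem-upper} gives $\|\Theta_n^\varepsilon\|_*\leq C\varepsilon^{\beta/8}$.
\end{proof}

\begin{proposition}\label{prop-trans}
Assume that $s_*$ exists and that \eqref{transient} holds.
\begin{enumerate}
\item[a)] There is a positive function $\nu_*$ on $E$, with $\nu_*(E_k)\leq C(1+k)$, such that
\[
n^{3/2}Q^nF(z)\to H(z)\,\nu_*(F)\qquad\text{for all }z\in E\text{ and }F\in\textstyle\bigcup_{s<0}\mathcal B_s.
\]
\item[b)] For every $z\in E$ and every positive $\varphi\in\mathcal L$, the sequence $n^{1/2}Q^n\varphi(z)$ has a finite positive limit.
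\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $\mathcal M$ be the set of all pointwise subsequential limits of the sequences of measures $n^{3/2}Q^n(z,\cdot)/H(z)$, where $z$ ranges over $E$. By Lemma \ref{lem-upper} these sequences are relatively compact, and their terms and limits give mass at most $C(1+k)$ to $E_k$. It is therefore enough to show that $\mathcal M$ consists of a single positive measure.

We first find the behaviour of $\mathfrak m\in\mathcal M$ at infinity. Apply \eqref{duhQ} to $D_a$ and multiply by $n^{3/2}$. By Lemmas \ref{lem-green} and \ref{lem-free} and dominated convergence, the first term and the terms with $j\leq n/2$ together converge to
\[
a\,c_1\langle\Psi\rangle(\ell+GR\ell)+a\,c_\Psi(1+GR1)=a\,c_1\langle\Psi\rangle H .
\]
The terms with $j>n/2$ contribute at most $CH\log(1+a)$, by \eqref{omega}, \eqref{free1} and Lemma \ref{lem-upper}. Also $|\mathfrak m(\Psi_{-a})|\leq C$, because $\mathfrak m$ is carried by $\{u\geq0\}$. Hence
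\[
|\mathfrak m(\Psi_a)-a\,c_1\langle\Psi\rangle|\leq C\log(1+a),\qquad \mathfrak m\in\mathcal M,\ a\geq1 .
\]
For $B\subset\mathbb R\times\mathcal S$, let $B+k$ be the translate of $B$ in the first coordinate. We apply Lemma \ref{lem-test} to $k_i^{-1}\mathfrak m_i(\cdot+k_i)$, for arbitrary $\mathfrak m_i\in\mathcal M$ and $k_i\to\infty$. This shows that
\begin{equation}\label{infinity}
\lim_{k\to\infty}\ \sup_{\mathfrak m\in\mathcal M}\big|k^{-1}\mathfrak m(B+k)-c_1(du\otimes\pi)(B)\big|=0
\end{equation}
for every bounded continuity set $B$ of $du\otimes\pi$.

Now let $\mathfrak m,\mathfrak m'\in\mathcal M$ and $y\in E$, and put $F_n=Q^n(\cdot,y)$. By Lemma \ref{lem-upper}, $\|F_n\|_*\leq C$ and $F_n\to0$ pointwise. Shift the subsequences that define $\mathfrak m$ and $\mathfrak m'$ back by $n$, and extract further subsequences. By dominated convergence we find $\mathfrak m_n,\mathfrak m_n'\in\mathcal M$ such that
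\begin{equation}\label{back}
\mathfrak m(y)=\mathfrak m_n(F_n),\qquad \mathfrak m'(y)=\mathfrak m_n'(F_n).
\end{equation}

Fix a small $\varepsilon>0$. Partition $[0,1)\times\mathcal S$ into finitely many continuity sets $B$, so small that $x,x'\in B+k$ implies $|x-x'|\leq\varepsilon|x|$ and $V(x')\leq(1+\varepsilon)V(x)$. If $e^k\geq\varepsilon^{-2}$, Lemma \ref{lem-couple} shows that the oscillation of $F_n$ on $E\cap(B+k)$ is at most $\varepsilon\max_{E_k}F_n+\max_{E_k}\Theta_n^\varepsilon$. With \eqref{infinity} and \eqref{back}, this gives
\[
|\mathfrak m(y)-\mathfrak m'(y)|\leq C\varepsilon+C\varepsilon^{\beta/8}+\sum_{k\geq0}a_k(1+k)\max_{E_k}F_n ,
\]
where $(a_k)$ does not depend on $n$ and tends to $0$. The last sum tends to $0$ as $n\to\infty$, because $\|F_n\|_*\leq C$ and each $E_k$ is finite. Letting $\varepsilon\to0$, we get $\mathfrak m=\mathfrak m'$.

Thus $\mathcal M=\{\nu_*\}$. By \eqref{infinity} we have $\nu_*\neq0$, and by \eqref{back} we have $\nu_*Q=\nu_*$. Irreducibility gives $\nu_*>0$.

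b) Since $1+GR1=0$, we have $Q^n1=-\sum_{j\geq n}Q^jR1$. By a), $n^{1/2}Q^n1(z)$ converges to a finite limit. Under $Q_0$ the increments of $\ell$ are centred and have bounded variance, and $R(\ell^2)$ is bounded. Hence $Q(\ell^2)\leq\ell^2+C$, and so
\[
Q^n(\ell^2)(z)\leq\ell(z)^2+C\sum_{j<n}Q^j1(z)=O(\sqrt n).
\]
As $Q^n\ell(z)\to H(z)>0$, the inequality $(Q^n\ell)^2\leq Q^n1\cdot Q^n(\ell^2)$ shows that the limit of $n^{1/2}Q^n1(z)$ is positive. Finally, $\|Q_0^n(\varphi-\pi(\varphi))\|\leq C\vartheta^n$. By \eqref{duhQ} and Lemma \ref{lem-upper}, $Q^n(\varphi-\pi(\varphi))(z)=O(n^{-3/2})$, and b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}\label{sec-p1}

a) Suppose that $\rho>\kappa_*$. The set $\{s:\kappa(s)<\rho\}$ is a nonempty open interval with right endpoint $s_c$. So \eqref{eq-local} follows from Lemma \ref{lem-gap}. The product $h(z)\nu(y)=\lim_n\rho^{-n}P^n(z,y)$ does not depend on the $s$ used there.

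In the remaining cases $\rho\leq\kappa_*$, and $s_*$ exists by H5. We keep the notation $V$ and $Q$, so that $P^nF=\kappa_*^nVQ^n(F/V)$.

b) Suppose that \eqref{transient} holds. Proposition \ref{prop-trans} a) shows that $\rho=\kappa_*$, so the regime is weak. It also gives \eqref{eq-local}, with $h=VH$ and $\nu=\nu_*/V$.

c) Suppose that \eqref{transient} fails. Then $\rho=\kappa_*$ and the regime is intermediate. Fix $o\in E$, and modify the process by redirecting each jump to $o$ towards $0$ with probability $1/2$. The new process satisfies H1--H5 with the same maps $g_n$. Its kernel $\tilde Q$ is obtained from $Q$ by halving the column $o$.

Put $f_n=\tilde Q^n(o,o)$ for $n\geq1$. Define $v_0=1$ and $v_n=\sum_{i=1}^nf_iv_{n-i}$. Since $(Q-\tilde Q)(z,y)=\tilde Q(z,o)1_{\{y=o\}}$, we have
\begin{equation}\label{conv}
Q^nF(z)=\tilde Q^nF(z)+\sum_{\substack{i\geq1,\ j,k\geq0\\ i+j+k=n}}\tilde Q^i(z,o)\,v_j\,\tilde Q^kF(o).
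\end{equation}
With $f(t)=\sum_nf_nt^n$, this gives
\[
\sum_nQ^n(o,o)\,t^n=(1+f(t))\sum_{k\geq0}f(t)^k.
\]
The left side is finite for $0<t<1$ and infinite for $t=1$. Hence $f(1)=1$. In particular, the new process satisfies \eqref{transient}, and Proposition \ref{prop-trans} gives $f_n\sim c\,n^{-3/2}$ with $c>0$.

For a probability distribution on the positive integers with $f_n\sim c\,n^{-3/2}$, the strong renewal theorem \cite[Theorem B]{Do} states that
\begin{equation}\label{srt}
v_n\sim(2\pi c)^{-1}n^{-1/2}.
\end{equation}
Let $F\in\mathcal B_s$ with $s<0$. Then $\tilde Q^n(z,o)$ and $\tilde Q^nF(z)$ are $O(n^{-3/2})$ for every $z$. By \eqref{conv} and \eqref{srt},
\[
n^{1/2}Q^nF(z)\to\frac1{2\pi c}\,\sum_{i\geq1}\tilde Q^i(z,o)\,\sum_{k\geq0}\tilde Q^kF(o).
\]
This is \eqref{eq-local}, with $h(z)=(2\pi c)^{-1}V(z)\sum_{i\geq1}\tilde Q^i(z,o)$ and $\nu(y)=\sum_{k\geq0}\tilde Q^k(o,y)/V(y)$. Both functions are positive by irreducibility. \qed

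\subsection{Proof of Theorem \ref{thm-mom}}\label{sec-p2}

For $s<s_c$ the result is contained in Theorem \ref{thm-local}.

Let $s=s_c$ in the weak or the intermediate regime. Then $|\cdot|^{s}/V$ is the positive function $\varphi=1/e_{s_*}\in\mathcal L$. In the weak regime we apply Proposition \ref{prop-trans} b). In the intermediate regime the same statement gives $\tilde Q^k\varphi(o)\sim c'k^{-1/2}$ with $c'>0$. By \eqref{srt}, the convolution of this sequence with $(v_j)$ has a finite positive limit. By \eqref{conv}, so does $Q^n\varphi(z)$.

Two cases remain: $s>s_c$, and $s=s_c$ in the strong regime. In both of them $\Lambda'(s)>0$, so we can choose $s'\in(s-1/2,s)$ with $\kappa(s')<\kappa(s)$. With Theorem \ref{thm-ld} in mind, we treat complex orders. For $t$ in a bounded interval, put
\[
\phi_n(t)=\kappa(s)^{-n}\,\e_z\big[|Z_n|^{s+it};Z_n\neq0\big],\qquad
r_j(t)=\kappa(s)^{-j-1}\Delta T^j|\cdot|^{s+it}.
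\]
By \eqref{duhamel},
\begin{equation}\label{phin}
\phi_n(t)=\kappa(s)^{-n}\big(T^n|\cdot|^{s+it}\big)(z)+\sum_{j<n}\kappa(s)^{-j}\big(P^jr_{n-1-j}(t)\big)(z).
\end{equation}
Lemmas \ref{lem-T} and \ref{lem-rem} give $\|r_j(t)\|_{s'}\leq Ce^{-cjt^2}$. For $|t|\leq t_0$ with $t_0$ small, they also give
\begin{equation}\label{rj}
r_j(t)=\lambda_t^j\,r(t)+O(\vartheta^j)\ \text{ in }\mathcal B_{s'},\qquad
\lambda_t=\frac{\kappa(s+it)}{\kappa(s)},\quad r(t)=\frac{\Delta V_{s+it}}{\kappa(s)},
\end{equation}
and $t\mapsto r(t)$ is Lipschitz in $\mathcal B_{s'}$.

a) Let $s>s_c$. Then $\kappa(s)>\rho$, and by Lemma \ref{lem-gap} the norm of $\kappa(s)^{-j}P^j$ on $\mathcal B_{s'}$ decays geometrically. After decreasing $t_0$, we obtain from \eqref{phin}
\begin{equation}\label{phiabove}
\phi_n(t)=\lambda_t^n\,C(z,s+it)\,1_{\{|t|\leq t_0\}}+O(\vartheta^n),
\end{equation}
where the function
\begin{equation}\label{Cabove}
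C(\cdot,\zeta)=V_\zeta+\sum_{j\geq0}\kappa(\zeta)^{-j-1}P^j\Delta V_\zeta
\end{equation}
is continuous in $\zeta=s+it$. Being the limit of $\phi_n(0)$, the function $C(\cdot,s)$ is nonnegative. It satisfies $PC(\cdot,s)=\kappa(s)C(\cdot,s)$ and $C(z,s)=V_s(z)+O(|z|^{s'})$. So it is positive at large states, and hence everywhere by irreducibility.

b) Let $s=s_c$ in the strong regime, so that $\kappa(s')<\rho=\kappa(s)$. By \eqref{gap} and \eqref{phin},
\begin{equation}\label{phicrit}
\phi_n(t)=h(z)\sum_{j<n}\nu(r_j(t))+O(e^{-cnt^2}).
\end{equation}
Therefore $\phi_n(0)/n$ converges to
\begin{equation}\label{Ccrit}
C(z,s_c)=\rho^{-1}h(z)\,\nu(\Delta V_{s_c})\geq0 .
\end{equation}
Suppose that $\nu(\Delta V_s)=0$. By \eqref{gap}, the sequence
\[
\rho^{-n}P^nV_s=V_s+\sum_{j<n}\rho^{-j-1}P^j\Delta V_s
\]
then converges to a function $h_0\geq0$ with $Ph_0=\rho h_0$ and $h_0=V_s+O(|\cdot|^{s'})$. The ratio $h_0/h$ is a nonnegative harmonic function of the recurrent chain $\hat P$ from the proof of Lemma \ref{lem-gap}. It is therefore constant. This is impossible, since $h\in\mathcal B_{s'}$ and $s'<s$. Hence $C(z,s_c)>0$. \qed

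\subsection{Proof of Theorem \ref{thm-ld}}\label{sec-p3}

Since $\mu>0$, we have $\kappa(s)<1$ for some $s<0$. If $\rho=1$, Lemma \ref{lem-gap} gives a positive function $h=Ph$ that tends to $0$ at infinity. It attains its maximum, so by irreducibility it is constant, a contradiction. Thus $\rho<1$. As $\kappa\geq1$ on $[0,\infty)$, we get $s_c<0$. The claims on $\theta_c$ follow from the strict convexity of $\Lambda$.

In case a) let $s$ solve $\Lambda'(s)=\theta$, and in case b) let $s=s_c$. Define measures on $\mathbb R$ by
\[
\mathfrak m_n(\psi)=\kappa(s)^{-n}\,\e_z\big[|Z_n|^s\,\psi(\log|Z_n|-\theta n);\,Z_n\neq0\big].
\]
Then
\begin{equation}\label{ldrep}
\p_z\big(0<|Z_n|\leq e^{\theta n}\big)=\kappa(s)^ne^{-s\theta n}\int_{(-\infty,0]}e^{|s|u}\,\mathfrak m_n(du),
\end{equation}
and for $\psi\in\mathcal T$,
\begin{equation}\label{ldfourier}
\mathfrak m_n(\psi)=\frac1{2\pi}\int\hat\psi(t)\,e^{-it\theta n}\phi_n(t)\,dt .
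\end{equation}

a) We have $\log\lambda_t=i\theta t-\sigma_s^2t^2/2+O(t^3)$. By \eqref{phiabove}, \eqref{ldfourier} and the substitution $t=v/\sqrt n$,
\[
\sigma_s\sqrt{2\pi n}\;\mathfrak m_n(\psi)\to C(z,s)\int\psi .
\]
Applied to the translates of $\psi_0$, the same formulas show that $\sqrt n\,\mathfrak m_n$ gives uniformly bounded mass to unit intervals. By Lemma \ref{lem-test} and this bound, the convergence extends to $\psi(u)=e^{|s|u}1_{\{u\leq0\}}$. Now \eqref{ldrep} gives the result.

b) We start from \eqref{phicrit}. For $|t|>t_0$ the series there converges uniformly on bounded sets. For $|t|\leq t_0$, by \eqref{rj}, the main term of \eqref{phicrit} is the sum of a uniformly convergent series and of
\[
h(z)\,\nu(r(t))\,\frac{\lambda_t^n-1}{\lambda_t-1}=\Big(\frac{C(z,s_c)}{i\theta_ct}+O(1)\Big)(\lambda_t^n-1),
\]
where the $O(1)$ term does not depend on $n$. Let $\mathcal N_n$ be a normal variable with mean $n\theta_c$ and variance $n\sigma_s^2$. Then $|\lambda_t^n-\e e^{it\mathcal N_n}|\leq Cn|t|^3e^{-cnt^2}$ for $|t|\leq t_0$. Consequently
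\[
\phi_n(t)=\frac{C(z,s_c)}{\theta_c}\cdot\frac{\e e^{it\mathcal N_n}-1}{it}+f(t)+o(1)\qquad\text{in }L^1_{\rm loc}(dt),
\]
where $f$ is locally bounded and does not depend on $n$.

The second fraction equals $\int e^{itu}\big(\p(\mathcal N_n>u)-1_{\{u<0\}}\big)\,du$. By \eqref{ldfourier} and the Riemann--Lebesgue lemma,
\[
\mathfrak m_n(\psi)=\frac{C(z,s_c)}{\theta_c}\int\psi(u-\theta n)\big(\p(\mathcal N_n>u)-1_{\{u<0\}}\big)\,du+o(1).
\]
The integral tends to $\int\psi$ if $0<\theta<\theta_c$, and to $\frac12\int\psi$ if $\theta=\theta_c$. Applied to the translates of $\psi_0$, the expansion of $\phi_n$ also shows that $\mathfrak m_n$ gives uniformly bounded mass to unit intervals. We conclude as in a). \qed

\section{Applications}\label{sec-appl}

We prove Corollary \ref{cor-surv} in Section \ref{sec-a1}, and Proposition \ref{prop-ex} and Corollary \ref{cor-sex} in Section \ref{sec-a2}.

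\subsection{Survival probability and extinction time}\label{sec-a1}

\begin{proof}[Proof of Corollary \ref{cor-surv}]
a) If $s_*$ exists, then $s_c\geq s_*>0$. Otherwise $\kappa$ is decreasing and $s_c=\infty$. So \eqref{eq-local} applies to $F=1$. The convergence in total variation follows from Scheff\'e's lemma.

b) Here $s_*=0$ and $\kappa_*=1$. Since $\sum_nP^n(y,y)\,\p_y(Z_1=0)\leq1$, condition \eqref{transient} holds. The regime is therefore weak and $s_c=0$. We apply Theorem \ref{thm-mom} with $s=0$.

c) The function $F(y)=\p_y(Z_1=0)$ is not identically zero. By Lemma \ref{lem-rem} it is $O(|y|^{-p})$ for every $p$. Since $\p_z(\tau_0=n+1)=P^nF(z)$, the claim follows from \eqref{eq-local}.
\end{proof}

\subsection{Two-sex and size-dependent processes}\label{sec-a2}

\begin{proof}[Proof of Proposition \ref{prop-ex}]
The map $\bar L$ is concave, homogeneous and nonnegative, so it is superadditive and nondecreasing. Hence
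\[
g_0(x+v)-g_0(x)\geq\bar L(vM)\geq|v|\,\big(\min_{i,j}M_{ij}\big)\,\bar L(\one).
\]
The upper bound in H1 holds because $\bar L$ is Lipschitz and the entries of $M$ are comparable. Next,
\[
|Z_1-g_0(z)|\leq C|Y|^{1/2}+C|Y-zM(z)|+C|z|\,\|M(z)-M\| .
\]
The Marcinkiewicz--Zygmund inequality, applied given $\xi$, yields $\e_z|Y-zM(z)|^p\leq C_p|z|^{p/2}$. This proves H2.

For H3 we use the classical device of extracting a Bernoulli part from each summand. Let $\Omega_0$ be the event in (iii). On $\Omega_0$ the offspring of a unit can be generated as follows. The unit receives the label $j\in\{1,\dots,q\}$ with probability $2c/q$ for each $j$, and otherwise no label. A unit with label $j$ produces $0$ or the $j$-th unit vector, according to a fair coin. A unit with no label uses the residual law.

Let $N=\lfloor c|z|/q\rfloor$. With conditional probability tending to one as $|z|\to\infty$, each label is used at least $N$ times. In that case $Y=Y_0+B$, where $B$ is the contribution of the first $N$ units of each label. Given $\xi$ and the labels, $B$ is independent of $Y_0$, and its coordinates are independent binomial variables with parameters $N$ and $1/2$.

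Let $|z'-z|\leq A|z|^{1/2}$. Construct $Y'=Y_0'+B'$ from $z'$ in the same way, with the same $N$, independently given $\xi$. Both $Y-Y'$ and $B-B'$ are $O(|z|^{1/2})$ in $L^1$. Hence, for a large constant $A'$ and all large $z$, the following event has probability at least $\p(\Omega_0)/2$: $\Omega_0$ occurs, both decompositions exist, and $|Y_0-Y_0'|\leq A'|z|^{1/2}$. On this event, the de Moivre--Laplace theorem allows us to recouple $B$ and $B'$ so that $Y=Y'$ with probability bounded below. Since $\p_z(Z_1=0)\to0$ by H1 and H2, this proves H3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sex}]
Conditions H1--H3 hold by Proposition \ref{prop-ex}. The assumptions on $m_0$ say that $s_*$ exists and belongs to $(0,1]$, so H5 holds too. We have $\e_\xi Z_1\leq m_0z$. The inequality is strict on $\Omega_0$, because there each sex outnumbers the other with positive probability. By Jensen's inequality,
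\[
\e_z\big[Z_1^{s_*}\big]<\kappa_*z^{s_*},\qquad z\in E.
\]
In the notation of Section \ref{sec-upper}, this means that $Q1<1$ on $E$. Since $\sum_nQ^n(1-Q1)\leq1$, condition \eqref{transient} holds and the regime is weak. The result follows from Corollary \ref{cor-surv} a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Af}
V.~I. Afanasyev.
\newblock {\em Limit theorems for a conditional random walk and some applications}.
\newblock Cand. Sci. thesis, Moscow State University, 1980.

\bibitem{BB13}
V.~Bansaye and C.~B\"oinghoff.
\newblock Lower large deviations for supercritical branching processes in random environment.
\newblock {\em Proc. Steklov Inst. Math.}, 282(1):15--34, 2013.

\bibitem{BB14}
V.~Bansaye and C.~B\"oinghoff.
\newblock Small positive values for supercritical branching processes in random environment.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50(3):770--805, 2014.

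\bibitem{Bo}
C.~B\"oinghoff.
\newblock Limit theorems for strongly and intermediately supercritical branching processes in random environment with linear fractional offspring distributions.
\newblock {\em Stoch. Process. Appl.}, 124(11):3553--3577, 2014.

\bibitem{Da}
D.~J. Daley.
\newblock Extinction conditions for certain bisexual Galton--Watson branching processes.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 9:315--322, 1968.

\bibitem{Do}
R.~A. Doney.
\newblock One-sided local large deviation and renewal theorems in the case of infinite mean.
\newblock {\em Probab. Theory Related Fields}, 107:451--465, 1997.

\bibitem{FVZ}
C.~Fritsch, D.~Villemonais, and N.~Zalduendo.
\newblock The multi-type bisexual Galton--Watson branching process.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60, 2024.

\bibitem{GKV}
J.~Geiger, G.~Kersting, and V.~A. Vatutin.
\newblock Limit theorems for subcritical branching processes in random environment.
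\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 39(4):593--620, 2003.

\bibitem{Gi}
G.~Giacomin.
\newblock {\em Random polymer models}.
\newblock Imperial College Press, 2007.

\bibitem{GMPV}
M.~Gonz\'alez, C.~Minuesa, I.~del Puerto, and A.~N. Vidyashankar.
\newblock Large deviations for controlled branching processes: random slopes, harmonic moments, and transfer principles.
\newblock arXiv:2609.23696, 2026.

\bibitem{GLM}
I.~Grama, Q.~Liu, and E.~Miqueu.
\newblock Harmonic moments and large deviations for a supercritical branching process in a random environment.
\newblock {\em Electron. J. Probab.}, 22(99):1--23, 2017.

\bibitem{GL}
Y.~Guivarc'h and Q.~Liu.
\newblock Propri\'et\'es asymptotiques des processus de branchement en environnement al\'eatoire.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 332(4):339--344, 2001.

\bibitem{HH}
H.~Hennion and L.~Herv\'e.
\newblock {\em Limit theorems for Markov chains and stochastic properties of dynamical systems by quasi-compactness}.
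\newblock Lecture Notes in Math. 1766, Springer, 2001.

\bibitem{KV}
G.~Kersting and V.~A. Vatutin.
\newblock {\em Discrete time branching processes in random environment}.
\newblock Wiley, 2017.

\bibitem{Kl}
F.~C. Klebaner.
\newblock On population-size-dependent branching processes.
\newblock {\em Adv. Appl. Probab.}, 16(1):30--55, 1984.

\bibitem{Ko}
M.~V. Kozlov.
\newblock On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment.
\newblock {\em Theory Probab. Appl.}, 21(4):791--804, 1976.

\bibitem{LPP}
E.~Le Page, M.~Peign\'e, and C.~Pham.
\newblock The survival probability of a critical multi-type branching process in i.i.d.\ random environment.
\newblock {\em Ann. Probab.}, 46(5):2946--2972, 2018.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie.
\newblock {\em Markov chains and stochastic stability}.
\newblock Second edition, Cambridge University Press, 2009.

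\bibitem{PP}
M.~Peign\'e and C.~Pham.
\newblock The survival probability of a weakly subcritical multitype branching process in iid random environment.
\newblock arXiv:2301.06932, 2023.

\bibitem{Sh23}
A.~V. Shklyaev.
\newblock Large deviations of bisexual branching process in random environment.
\newblock {\em Diskret. Mat.}, 35, 2023.

\bibitem{Sh24}
A.~V. Shklyaev.
\newblock Lower large deviations for a branching process in a random environment.
\newblock {\em Diskret. Mat.}, 36(3):127--140, 2024.

\bibitem{SW}
W.~L. Smith and W.~E. Wilkinson.
\newblock On branching processes in random environments.
\newblock {\em Ann. Math. Stat.}, 40(3):814--827, 1969.

\bibitem{VD}
V.~A. Vatutin and E.~E. Dyakonova.
\newblock The survival probability for a class of multitype subcritical branching processes in random environment.
\newblock {\em Math. Notes}, 107:189--200, 2020.

\bibitem{VW}
V.~A. Vatutin and V.~Wachtel.
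\newblock Subcritical multitype branching process in random environment.
\newblock arXiv:1711.07453, 2017.

\bibitem{VJ}
D.~Vere-Jones.
\newblock Ergodic properties of nonnegative matrices. I.
\newblock {\em Pacific J. Math.}, 22:361--386, 1967.

\end{thebibliography}

\end{document}
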